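\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sgn}{sgn}

\title{Partially Dynamic Minimum Steiner Cut\\ in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A minimum Steiner cut for a terminal set $T$ in a capacitated undirected graph is a cheapest cut with terminals on both sides. We maintain its value within a factor $1+\eps$, under edge deletions only or edge insertions only, in almost-linear total time. The number of terminals is arbitrary and capacities are polynomially bounded. The decremental structure takes $m^{1+o(1)}\eps^{-3}$ time, maintains a cut along with the value, and is correct with high probability against an adaptive adversary. The incremental structure takes $m^{1+o(1)}\eps^{-4}$ time deterministically, or $m^{1+o(1)}\eps^{-1}$ time in expectation.

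Almost-linear total time was known in the two extreme cases $|T|=2$ and $T=V$. For general $T$, the best bounds were $|T|\,m^{1+o(1)}\eps^{-1}$~\cite{CKLMP24,vBCK24} and $n^{2+o(1)}\eps^{-O(1)}$~\cite{GKPZZ26}. Both are quadratic on sparse graphs with many terminals.

The main ingredient is a deterministic decremental structure that certifies a lower bound on the isolating cut of every terminal at once. It minimizes one convex potential on $\widetilde O(\eps^{-2})$ copies of the graph. When a terminal has no certificate in any copy, we raise both its supply and its priority. This lowers the potential, and the Lov\'asz--Cherkassky theorem limits how far the potential can fall.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

Let $G=(V,E,c)$ be an undirected graph with positive edge capacities, and let $T\subseteq V$ be a set of at least two terminals. A \emph{Steiner cut} is a set $S\subseteq V$ with $\emptyset\ne S\cap T\ne T$. The least capacity $\lambda_G(T)$ of such a cut is the \emph{Steiner connectivity} of $T$. We want to maintain $\lambda_G(T)$ within a factor $1+\eps$ when $G$ is \emph{decremental} (edges are only deleted) or \emph{incremental} (edges are only inserted). Approximation is needed, because maintaining the exact value is conditionally hard even for two terminals~\cite{Dah16}.

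The problem contains minimum $s$--$t$ cut ($|T|=2$) and global minimum cut ($T=V$). In a static graph it reduces to polylogarithmically many maximum flows~\cite{LP20,DL24}, so it takes almost-linear time~\cite{vBCK23}. The dynamic problem goes back to Dinitz and Vainshtein~\cite{DV94}, who maintained the minimum Steiner cuts under insertions. Oracles for a bounded number of edge updates appear in~\cite{SO26}.

Both special cases now have dynamic $(1+\eps)$-approximations with subpolynomial amortized update time. For a fixed pair, this follows from the incremental and decremental flow algorithms of~\cite{CKLMP24,vBCK24}. For global minimum cut it holds even in fully dynamic graphs~\cite{EHL25,EHL26}. Less was known between these extremes. Dynamic tree cut sparsifiers~\cite{GRST21,vBCK24} handle all cuts, but lose a factor $m^{o(1)}$. Goranci, Kyng, Probst Gutenberg, Zhao and Z\"ocklein~\cite{GKPZZ26} maintain $(1\pm\eps)$-approximate all-pairs minimum cuts in partially dynamic graphs in $\widetilde O(n^2\eps^{-7})$ total time, which is near-linear only for dense graphs.

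We obtain almost-linear total time for every terminal set, at every density, in both update models.

\begin{theorem}\label{thm:dec}
Let $G$ be an undirected graph with $m\ge n$ edges and polynomially bounded positive integer capacities, undergoing edge deletions. Fix $T\subseteq V$ and $0<\eps\le1$. A randomized data structure explicitly maintains a Steiner cut $S$ and a number $\widetilde\lambda$ with
\[
 \lambda_G(T)\le\cut_G(S)\le\widetilde\lambda\le(1+\eps)\lambda_G(T)
\]
in total time $m^{1+o(1)}\eps^{-3}$. With high probability, all its outputs are correct against an adaptive adversary.
\end{theorem}

\begin{theorem}\label{thm:inc}
Let $G$ be an undirected graph with polynomially bounded positive integer capacities, undergoing edge insertions, and let $m\ge n$ bound its final number of edges. Fix $T\subseteq V$ and $0<\eps\le1$. A deterministic data structure explicitly maintains a number $\widetilde\lambda$ with
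\[
 \lambda_G(T)\le\widetilde\lambda\le(1+\eps)\lambda_G(T)
\]
in total time $m^{1+o(1)}\eps^{-4}$. A Las Vegas structure gives the same guarantee in expected total time $m^{1+o(1)}\eps^{-1}$ against an adaptive adversary.
\end{theorem}

To our knowledge, the best earlier bounds are the following two. Running a single-pair structure from one terminal to each of the others costs $|T|\,m^{1+o(1)}\eps^{-1}$. Running a static algorithm whenever the sparsifier of~\cite{GKPZZ26} changes costs $n^{2+o(1)}\eps^{-O(1)}$. When $m=O(n)$ and $|T|=\Omega(n)$, neither improves polynomially on recomputation after every update.

The theorems extend to vertex requirements. Given polynomially bounded positive integers $r(v)$, one can approximate $\min_{u\ne v}\lambda_G(\{u,v\})/\min\{r(u),r(v)\}$ with an extra factor $O(\eps^{-1}\log m)$ in time. Indeed, this quantity equals $\min_\theta\lambda_G(\{v:r(v)\ge\theta\})/\theta$, taken over sets with at least two vertices, and we may round $r$ to powers of $1+\eps$. We do not obtain an all-pairs oracle, and we leave a deterministic version of Theorem~\ref{thm:dec} open.

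\paragraph{Preliminaries.}
We write $\partial S$ for the set of edges with exactly one endpoint in $S$, and $\cut_G(S)$ for their total capacity. A set $S$ \emph{separates} $U$ if $\emptyset\ne S\cap U\ne U$. For $|U|\ge2$ and $a\in U$, the \emph{isolating cut values} are
\[
 \iota_G(a,U)=\min\{\cut_G(S):S\cap U=\{a\}\},
 \qquad \iota_G(U)=\min_{a\in U}\iota_G(a,U).
\]
If $U\subseteq T$, then $\iota_G(U)\ge\lambda_G(T)$. Capacities lie in $[1,W]$ with $W=m^{O(1)}$, and $\widetilde O$ hides factors polylogarithmic in $m$. We count arithmetic operations at unit cost. An adaptive adversary sees all outputs, but not the internal state. In proving the two theorems we assume $\eps\ge1/m$, since otherwise static recomputation meets the bounds.

\paragraph{Organization.}
Section~\ref{sec:overview} describes the approach. Section~\ref{sec:iso} constructs the deterministic decremental structure for isolating cuts. Section~\ref{sec:dec} derives Theorem~\ref{thm:dec} from it. Section~\ref{sec:inc} proves Theorem~\ref{thm:inc}.

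\section{Technical Overview}\label{sec:overview}

\subsection{Prior work on isolating cuts and dynamic flows}

We use the following static results.

\begin{theorem}[Static cuts, \cite{DL24,vBCK23,AKL25}]\label{thm:static}
In an undirected graph with polynomially bounded integer capacities, a minimum Steiner cut can be computed deterministically in $m^{1+o(1)}$ time. The same holds for a Gomory--Hu tree, and hence for the minimum cut values from one vertex to all others. A maximum flow in a directed graph with such capacities can also be computed deterministically in this time.
\end{theorem}

The randomized Steiner cut algorithm of Li and Panigrahi~\cite{LP20} samples subsets $U\subseteq T$ at geometrically decreasing rates. One side of a minimum Steiner cut is likely to contain exactly one terminal of some sample. They then compute all isolating cuts of $U$, after splitting the graph into disjoint regions by $O(\log n)$ minimum cuts. We keep the sampling step. The regions are harder to keep, since deletions can move a large part of the graph from one terminal's region to another many times.

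For one pair of terminals there is a dynamic tool.

\begin{theorem}[Thresholded flow, \cite{CKLMP24,vBCK24}]\label{thm:threshold}
Consider an incremental or decremental directed graph with at most $m$ edges and polynomially bounded integer capacities. Fix a source, a sink and an integer $F$. A deterministic algorithm decides after each update whether the maximum flow value is at least $F$, in total time $m^{1+o(1)}$.
\end{theorem}

A threshold on a total flow can show that \emph{most} terminals are well connected to the others. This suffices for insertions, where a certificate stays valid forever. Under deletions we must notice the first terminal that fails.

We therefore work with the dynamic minimum-ratio cut structure of~\cite{vBCK24}, which underlies the decremental case of Theorem~\ref{thm:threshold}. Li~\cite{Li26} and Li and Wice~\cite{LW26} use it to find flows that are approximately balanced across every cut. Cui, Li, Miao and Wang~\cite{CLMW26} show that such balance, for one shared potential, certifies the distances to all targets in decremental shortest paths. We use their repair loop with cached gradients and its descent analysis, and we likewise read a guarantee for each target from cut balance. Auxiliary edges that flag individual targets appear in~\cite{Liu25,CLMW26}.

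\subsection{Our techniques}

\paragraph{A few flows serve all terminals.}
Suppose $\iota_G(U)\ge\Lambda$. By the Lov\'asz--Cherkassky theorem, one fractional packing of paths between terminals gives every terminal total weight at least $\Lambda$. Choose a sparse set $A\subseteq U$ of sources and make the other terminals sinks. A source loses only its paths to other sources. We choose $p^2$ such sets, with $p=\widetilde O(1/\eps)$. Each terminal lies in $p$ of them, and any two terminals lie together in $O(\log n)$. Summed over its $p$ sets, a terminal loses only $O(\Lambda\log n)$. This holds for every packing, so we never need to compute one.

\paragraph{Decremental isolating cuts.}
Take one copy of $G$ for each set $A$ and give its vertices labels $y$, with all sinks at label zero. Up to smoothing terms, we minimize the sum over all copies of
\[
 \sum_{e=uv}c_e|y_u-y_v|-\sum_{a\in A}d_a\min\{y_a,\tau_a\}.
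\]
Here $d_a\le\Lambda$ is the \emph{supply} of $a$. Its \emph{ceiling} $\tau_a$ is the price at which it gives up sending flow, and thus acts as a priority. At an approximately stationary point, a terminal whose label is well below its ceiling in just one copy is certified to have isolating cut value nearly $d_a$ or more.

A well-connected terminal may still lose the competition for capacity in all $p$ of its copies. We then \emph{promote} it: we increase $d_a$ slightly and double $\tau_a$, in the manner of iterative reweighting~\cite{Cla95}. Put $Z=\sum_a\tau_a$. Since all labels of $a$ are high, the larger supply lowers the potential by a large constant times $\Lambda\log n$ for each unit added to $Z$. The path packing, however, keeps the potential above $-O(\Lambda\log n)Z$. So $Z$ cannot double while $\iota_G(U)\ge\Lambda$. Deletions never raise the potential, and the same comparison bounds the number of descent steps.

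\paragraph{Incremental Steiner cuts.}
We apply Theorem~\ref{thm:threshold} to the same family of copies. Once the total flow is nearly full, some copy contains many sources that send almost $\Lambda$ to its sinks. These terminals can be discarded permanently. After $\widetilde O(1/\eps)$ rounds only one terminal remains.

\section{Decremental Isolating Cuts}\label{sec:iso}

This section proves the following theorem. We call its data structure a \emph{monitor}.

\begin{theorem}\label{thm:monitor}
Let $G$ be a decremental undirected graph with at most $m$ edges, $m\ge n$, and integer capacities in $[1,W]$. Let $U\subseteq V$ with $|U|\ge2$, let $1/(3m)\le\eps\le1$ and $1/2\le\ell\le mW$, and put $\Lambda=(1+\eps)\ell$. There is a deterministic data structure that, after initialization and after each deletion, either accepts or raises an alarm and halts. For the current graph,
\[
 \text{acceptance implies }\iota_G(U)\ge\ell,
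 \qquad\text{and an alarm implies }\iota_G(U)<\Lambda.
\]
Its total running time is $m^{1+o(1)}\eps^{-2}$.
\end{theorem}

Section~\ref{sec:notation} defines the potential, and Section~\ref{sec:algorithm} gives the algorithm. Section~\ref{sec:certificate} justifies acceptance, Section~\ref{sec:analysis} justifies alarms, and Section~\ref{sec:time} counts the work.

\subsection{Basic Notation}\label{sec:notation}

\paragraph{Source sets.}
We use the polynomial set system of Kautz and Singleton~\cite{KS64}. Let $\rho=\lceil\log_2n\rceil$ and let $p$ be a prime. Assign to the terminals $a\in U$ distinct polynomials $P_a$ over $\mathbb F_p$ of degree less than $\rho$. This is possible because $p^\rho\ge n$. For $j=(x,z)\in\mathbb F_p^2$, put
\begin{equation}\label{eq:sets}
 A_j=\{a\in U:P_a(x)=z\}.
\end{equation}
Each terminal belongs to $A_j$ for exactly $p$ indices $j$. Two distinct terminals both belong to $A_j$ for fewer than $\rho$ indices.

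\paragraph{Parameters.}
Put $J=\rho+2$ and choose a prime $p\in[64\rho J/\eps,\,128\rho J/\eps]$. Set
\[
 \begin{gathered}
 \delta=\frac{\eps\ell}{2J},\qquad
 \alpha=\frac{\eps\ell}{8n},\qquad
 M=3p^2m,\qquad
 L=\left\lceil\ln\left(1+\frac{4MmW}{\alpha}\right)\right\rceil,\\
 Z_0=\frac{2ML}{\ell},\qquad
 \tau_0=\frac{Z_0}{|U|},\qquad
 Q=\rho\Lambda Z_0.
 \end{gathered}
\]
Then $L=O(\log m)$ and $M,Q=\widetilde O(m\eps^{-2})$. We will use the three inequalities
\begin{equation}\label{eq:parameters}
 \frac{p\delta}{4}\ge4\rho\Lambda,\qquad
 \tau_0\ge\frac{16}{\eps\ell},\qquad
 ML+\alpha Z_0\le Q.
\end{equation}
The first follows from $p\delta\ge32\rho\ell$ and $\Lambda\le2\ell$. The second follows from $\ell\tau_0\ge6p^2$. The third follows from $ML=\ell Z_0/2$ and $\alpha\le\ell/2$.

Each terminal has a supply $d_a$, initially $(1+\eps/2)\ell$, and a ceiling $\tau_a$, initially $\tau_0$. Write $Z=\sum_{a\in U}\tau_a$, so that initially $Z=Z_0$.

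\paragraph{The auxiliary graph.}
For every $j\in\mathbb F_p^2$, take a copy of $G$ and identify its vertices in $U\setminus A_j$ with a ground vertex $s$, shared by all copies. Discard loops. Write $v_j$ for the copy of any other vertex $v$. The multigraph $H$ has three kinds of edges.
\begin{itemize}
\item A \emph{core edge} is a copy of an edge of $G$, with the same capacity.
\item An \emph{anchor} $(v_j,s)$ of capacity $\alpha$ is present for every $v_j$.
\item A \emph{probe} $(a_j,s)$ of capacity $d_a/2$ is present for every $a\in A_j$.
\end{itemize}
We write $c_e$ for the capacity in all three cases. Core edges receive arbitrary orientations, used only to fix signs. The graph $H$ has at most $M$ edges, and the anchors keep it connected.

\paragraph{The potential.}
Let $y$ be a vector of labels on $V(H)$ with $y_s=0$. For a core edge or anchor $e=(u,v)$, put $t_e=y_u-y_v$. For a probe $e=(a_j,s)$, put $t_e=y_{a_j}-\tau_a$. Define
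\[
 \varphi_c(t)=c|t|-\ln(1+c|t|).
\]
A core edge or anchor has potential $\psi_e=\varphi_{c_e}(t_e)\ge0$. A probe has potential
\begin{equation}\label{eq:probe}
 \begin{aligned}
 \psi_e&=\varphi_{c_e}(y_{a_j}-\tau_a)-c_e(y_{a_j}+\tau_a)\\
 &=-d_a\min\{y_{a_j},\tau_a\}-\ln(1+c_e|t_e|).
 \end{aligned}
\end{equation}
The total potential is $\Psi=\sum_{e\in E(H)}\psi_e$.

Define the \emph{flow} and the \emph{weight} of an edge by
\[
 f_e=\frac{d\psi_e}{dt_e},\qquad w_e=\frac1{1/c_e+|t_e|},
\]
where supplies and ceilings are held fixed. The function $\varphi_c$ is twice continuously differentiable, and $\varphi_{c_e}'(t_e)=\sgn(t_e)(c_e-w_e)$. Hence
\begin{align}
 |f_e|+w_e&=c_e&&\text{for core edges and anchors},\label{eq:residual}\\
 f_e&=-d_a+w_e&&\text{for a probe of $a$ with }t_e<0,\label{eq:supply}\\
 df_e/dt_e&=w_e^2&&\text{for all edges}.\label{eq:curvature}
\end{align}
The values $f_e$ need not satisfy flow conservation.

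\subsection{Algorithm}\label{sec:algorithm}

\subsubsection{The minimum-ratio cut interface}

\begin{lemma}[{\cite[Definition~5.2 and Theorem~5.4]{vBCK24}; see also \cite[Section~4.1]{LW26}}]\label{lem:interface}
Consider a connected undirected multigraph with at most $M$ edges and weights $\bar w_e\in[M^{-O(1)},M^{O(1)}]$. Let $g$ be a vertex vector with sum zero and entries of magnitude $M^{O(1)}$, and let $\xi>0$. For some $K=M^{o(1)}$, a deterministic data structure stores an implicit vertex vector $x$, initially zero, with the following properties.
\begin{enumerate}
\item It supports edge insertions and deletions, queries for $x_v$, and adding a multiple of $\mathbf1_u-\mathbf1_v$ to $g$.
\item It maintains numbers $\gamma\le0$ and $\beta>0$, and an implicit vertex set $C$, such that
\[
 g(C)=\gamma,\qquad \bar w(\partial C)\le\beta,\qquad
 \frac\gamma\beta\le\frac1K\min_{X:\,\partial X\ne\emptyset}\frac{g(X)}{\bar w(\partial X)}.
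\]
\item For $0<\eta\le1/\beta$, the operation \textsc{ToggleCut}$(\eta)$ adds $\eta\mathbf1_C$ to $x$. It returns a set of edges that includes every $e=(u,v)$ for which $\bar w_e(x_u-x_v)$ has changed by at least $\xi$ since $e$ was inserted or last returned.
\end{enumerate}
Initialization takes $M^{1+o(1)}$ time. Each operation and each returned edge takes $M^{o(1)}$ amortized time. Over $N$ toggles, at most $M^{o(1)}N/\xi$ edges are returned.
\end{lemma}

We may assume $K\ge16$, and we set $\xi=K^{-2}$. Since $M=m^{O(1)}$, every factor $M^{o(1)}$ is $m^{o(1)}$.

\subsubsection{The main algorithm}

We run this structure on $H$ and use the labels $y_v=x_v-x_s$. For each edge we cache the values $\bar t_e,\bar f_e,\bar w_e$ of $t_e,f_e,w_e$ at its last refresh. The structure receives the weights $\bar w$ and the vector
\[
 g=\sum_{e=(u,v)}\bar f_e(\mathbf1_u-\mathbf1_v).
\]
A probe $e$ of $a$ is \emph{high} if $\bar t_e\ge-\tau_a/2$, and \emph{low} otherwise. We count the high probes of each terminal and keep a list of the terminals whose $p$ probes are all high. A counter $N$ records the number of toggles.

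\paragraph{\textsc{Initialize}.}
Build $H$, set $x=0$ and $N=0$, and compute all cached values. Initialize the structure of Lemma~\ref{lem:interface} and call \textsc{Repair}.

\paragraph{\textsc{Repair}.}
Execute the following loop.
\begin{enumerate}
\item If $N>4K^3Q$ or $Z>2Z_0$, raise the alarm and halt.
\item If all probes of some terminal $a$ are high, call \textsc{Promote}$(a)$ and go to step~1.
\item If $\gamma/\beta\ge-1/K$, accept and return.
\item Call \textsc{ToggleCut}$(\xi/\beta)$, increment $N$, refresh every returned edge, and go to step~1.
\end{enumerate}

\paragraph{\textsc{Refresh}$(e)$.}
Query the labels of the endpoints and recompute $\bar t_e,\bar f_e,\bar w_e$. Delete $e$ from the structure, reinsert it with the new weight, and update $g$. If $e$ is a probe, update its high or low status.

\paragraph{\textsc{Promote}$(a)$.}
Set $d_a\leftarrow d_a+\delta$ and then $\tau_a\leftarrow2\tau_a$. Refresh the $p$ probes of $a$.

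\paragraph{\textsc{Delete}$(e)$.}
Remove all copies of $e$ from $H$, remove their contributions from $g$, and call \textsc{Repair}.

\medskip
Two invariants follow from these rules. First, a label difference changes only in a toggle, and a probe is refreshed whenever its parameters change. So at the start of every iteration of \textsc{Repair},
\begin{equation}\label{eq:cache}
 \bar w_e|t_e-\bar t_e|\le\xi\qquad(e\in E(H)).
\end{equation}
Second, a promotion starts with $Z\le2Z_0$ and at most doubles $Z$. Thus $\tau_a\le4Z_0\le4n\tau_0$ at all times, and each terminal is promoted at most $\log_2(4n)\le J$ times. Consequently,
\begin{equation}\label{eq:invariants}
 Z\le4Z_0,\qquad(1+\eps/2)\ell\le d_a\le\Lambda
\end{equation}
hold throughout, including at an alarm.

\subsection{All-terminal certificate}\label{sec:certificate}

\begin{lemma}\label{lem:accept}
Whenever \textsc{Repair} accepts, $\iota_G(U)\ge\ell$.
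\end{lemma}

\begin{proof}
The test in step~3 and Lemma~\ref{lem:interface} give
\begin{equation}\label{eq:balance}
 g(X)+\bar w(\partial X)\ge0\qquad(X\subseteq V(H)).
\end{equation}
Let $S\subseteq V$ satisfy $S\cap U=\{a\}$. Since step~2 did not apply, $a$ has a low probe $\pi=(a_j,s)$. It satisfies $\bar w_\pi\le2/\tau_0$, and $\bar f_\pi=-d_a+\bar w_\pi$ by~\eqref{eq:supply}.

The set $S$ avoids $U\setminus A_j$, so its copy $X=\{v_j:v\in S\}$ does not contain $s$. The boundary of $X$ consists of the copies of the edges in $\partial S$, the $|S|$ anchors at $X$, and the single probe $\pi$. In $g(X)$, internal edges cancel and $\pi$ contributes $+\bar f_\pi$. By~\eqref{eq:balance} and~\eqref{eq:residual},
\[
 \begin{aligned}
 0&\le\bar f_\pi+\bar w_\pi+\sum_{e\in\partial X\setminus\{\pi\}}\bigl(|\bar f_e|+\bar w_e\bigr)\\
  &=-d_a+2\bar w_\pi+\cut_G(S)+\alpha|S|.
 \end{aligned}
\]
Using~\eqref{eq:parameters} and~\eqref{eq:invariants}, we obtain
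\[
 \cut_G(S)\ge(1+\eps/2)\ell-\eps\ell/4-\eps\ell/8\ge\ell.\qedhere
\]
\end{proof}

\subsection{Analysis of the main algorithm}\label{sec:analysis}

We bound $\Psi$ from above in terms of the work done, and from below under the assumption $\iota_G(U)\ge\Lambda$.

\subsubsection{Toggles and promotions lower the potential}

\begin{lemma}\label{lem:descent}
Each toggle lowers $\Psi$ by at least $1/(2K^3)$.
\end{lemma}

\begin{proof}
Let $\Delta_e$ be the change in $t_e$. The step size is $\xi/\beta$ and $\gamma/\beta<-1/K$, so
\[
 \sum_e\bar w_e|\Delta_e|\le\xi,\qquad
 \sum_e\bar f_e\Delta_e=\frac{\xi\gamma}{\beta}<-\frac\xi K.
\]
By~\eqref{eq:cache}, every $t$ in the smallest interval containing $\bar t_e$, $t_e$ and $t_e+\Delta_e$ satisfies $|t-\bar t_e|\le2\xi/\bar w_e$. The function $t\mapsto1/w_e(t)$ is $1$-Lipschitz, so $w_e(t)\le2\bar w_e$ on this interval. Equation~\eqref{eq:curvature} then gives
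\[
 |f_e(t)-\bar f_e|\le4\bar w_e^2\cdot\frac{2\xi}{\bar w_e}=8\xi\bar w_e.
\]
Integrate $f_e$ from $t_e$ to $t_e+\Delta_e$ and sum over the edges. The change in $\Psi$ is at most
\[
 \sum_e\bar f_e\Delta_e+8\xi\sum_e\bar w_e|\Delta_e|
 \le-K^{-3}+8K^{-4}\le-\tfrac12K^{-3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:promotion}
A promotion that increases $Z$ by $\tau$ lowers $\Psi$ by at least $4\rho\Lambda\tau$.
\end{lemma}

\begin{proof}
Let $a$ be the promoted terminal, so that $\tau$ is its old ceiling. Each probe $e=(a_j,s)$ is high, and $1/c_e\le2/\ell\le\tau$. The function $t\mapsto t-\xi|t|$ is increasing, so~\eqref{eq:cache} gives
\[
 t_e\ge\bar t_e-\xi|\bar t_e|-\frac{\xi}{c_e}
 \ge-\frac{(1+\xi)\tau}{2}-\xi\tau\ge-\frac{3\tau}4.
\]
Thus $y_{a_j}\ge\tau/4$. By the second form of~\eqref{eq:probe}, raising $d_a$ by $\delta$ lowers $\psi_e$ by at least $\delta\tau/4$. By the first form, the derivative of $\psi_e$ with respect to the ceiling is $-\varphi_{c_e}'(t_e)-c_e<0$. So doubling the ceiling lowers $\psi_e$ further. The $p$ probes together lose at least $p\delta\tau/4\ge4\rho\Lambda\tau$, and no other term changes.
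\end{proof}

Initially $y=0$, and hence $\Psi\le0$. A deletion removes nonnegative terms. The two lemmas therefore imply that, after every operation,
\begin{equation}\label{eq:upper}
 \Psi\le-\frac{N}{2K^3}-4\rho\Lambda(Z-Z_0).
\end{equation}

\subsubsection{Routing from the source sets}

We need the fractional form of a classical theorem.

\begin{theorem}[Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che77}]\label{thm:lc}
In an undirected capacitated graph with terminal set $U$, there is an assignment of nonnegative weights to paths between distinct terminals with two properties. The total weight of the paths using an edge is at most its capacity. For every $a\in U$, the total weight of the paths with an endpoint at $a$ is $\iota_G(a,U)$.
\end{theorem}

The next lemma holds for every prime $p$ and every $\Lambda>0$. We use it again in Section~\ref{sec:inc}.

\begin{lemma}\label{lem:routing}
Suppose $\iota_G(U)\ge\Lambda$, and let the sets $A_j$ be given by~\eqref{eq:sets}. There are numbers $\kappa_{a,j}\in[0,\Lambda]$, for $a\in A_j$, such that:
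\begin{enumerate}
\item For each $j$, the terminals $a\in A_j$ can simultaneously send $\Lambda-\kappa_{a,j}$ units along paths ending in $U\setminus A_j$, within the capacities of $G$.
\item For each $a\in U$, we have $\sum_{j:\,a\in A_j}\kappa_{a,j}\le\rho\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the weights of Theorem~\ref{thm:lc}, and let $h(a,b)$ be the total weight of the paths between $a$ and $b$. Put
\[
 \theta_a=\frac{\Lambda}{\iota_G(a,U)}\le1,\qquad
 \kappa_{a,j}=\theta_a\sum_{b\in A_j\setminus\{a\}}h(a,b).
\]
Fix $j$. On each path with one endpoint $a\in A_j$ and the other in $U\setminus A_j$, send $\theta_a$ times its weight away from $a$. Each path is used at most once, so capacities are respected. Since $\theta_a\sum_{b\ne a}h(a,b)=\Lambda$, terminal $a$ sends exactly $\Lambda-\kappa_{a,j}$. For the second claim, each $b\ne a$ lies in fewer than $\rho$ of the sets containing $a$.
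\end{proof}

\subsubsection{A lower bound on the potential}

Put $Y=\max_v|y_v|$ and
\[
 D=\sum_{e\text{ core}}c_e|t_e|-\sum_j\sum_{a\in A_j}d_a\min\{y_{a_j},\tau_a\}.
\]

\begin{lemma}\label{lem:lower}
At all times, $\Psi\ge D+\alpha Y/2-Q$. If the current graph satisfies $\iota_G(U)\ge\Lambda$, then also $D\ge-\rho\Lambda Z$.
\end{lemma}

\begin{proof}
By the definitions,
\[
 \Psi=D+\alpha\sum_v|y_v|-\sum_e\ln(1+c_e|t_e|).
\]
By~\eqref{eq:invariants}, every edge of $H$ has $c_e\le mW$ and $|t_e|\le2Y+4Z_0$. For $\eta=\alpha/(4M)$, the inequality $1+c_e|t_e|\le(1+mW/\eta)(1+\eta|t_e|)$ gives $\ln(1+c_e|t_e|)\le L+\eta|t_e|$. Summing over at most $M$ edges and using~\eqref{eq:parameters},
\[
 \sum_e\ln(1+c_e|t_e|)\le ML+\frac{\alpha Y}2+\alpha Z_0\le Q+\frac{\alpha Y}2.
\]
Since $\sum_v|y_v|\ge Y$, the first claim follows.

Now suppose $\iota_G(U)\ge\Lambda$, and take the flows of Lemma~\ref{lem:routing}. In copy $j$, the terminals of $U\setminus A_j$ have label zero. So along any path from $a\in A_j$ to one of them, the values $|t_e|$ sum to at least $|y_{a_j}|$. The flow respects capacities, and therefore
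\[
 \sum_{e\text{ core in copy }j}c_e|t_e|\ge\sum_{a\in A_j}(\Lambda-\kappa_{a,j})|y_{a_j}|.
\]
On the other hand, $d_a\le\Lambda$ implies
\[
 d_a\min\{y_{a_j},\tau_a\}\le\Lambda\min\{|y_{a_j}|,\tau_a\}
 \le(\Lambda-\kappa_{a,j})|y_{a_j}|+\kappa_{a,j}\tau_a.
\]
Subtracting and summing over $j$ yields
\[
 D\ge-\sum_{a\in U}\tau_a\sum_{j:\,a\in A_j}\kappa_{a,j}\ge-\rho\Lambda Z.\qedhere
\]
\end{proof}

The first claim also gives the numerical ranges required by Lemma~\ref{lem:interface}, with no assumption on $\iota_G(U)$. We always have $D\ge-p\Lambda Z\ge-4p\Lambda Z_0$. So any state with $\Psi\le0$ satisfies
\[
 Y\le\frac{2(Q+4p\Lambda Z_0)}{\alpha}=m^{O(1)}.
\]
In such a state, $m^{-O(1)}\le w_e\le mW$ and $|f_e|\le2mW$. The initial state has $\Psi\le0$. If all values supplied so far are in range, the next operation preserves~\eqref{eq:upper}, so the values refreshed after it are in range as well. By induction, every call to the interface is valid.

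\subsubsection{An alarm implies a small isolating cut}

\begin{lemma}\label{lem:alarm}
Whenever \textsc{Repair} raises the alarm, $\iota_G(U)<\Lambda$.
\end{lemma}

\begin{proof}
Suppose $\iota_G(U)\ge\Lambda$. Lemma~\ref{lem:lower} and $Q=\rho\Lambda Z_0$ give
\[
 \Psi\ge-\rho\Lambda Z-Q=-\rho\Lambda(Z-Z_0)-2Q.
\]
Together with~\eqref{eq:upper}, this implies
\[
 \frac{N}{2K^3}+3\rho\Lambda(Z-Z_0)\le2Q.
\]
Both terms on the left are nonnegative. Hence $N\le4K^3Q$ and $Z\le5Z_0/3$, so neither alarm condition holds.
\end{proof}

\subsection{Total running time}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:monitor}]
Correctness is given by Lemmas~\ref{lem:accept} and~\ref{lem:alarm}. Initialization takes $M^{1+o(1)}$ time, and all deletions together remove at most $M$ edges of $H$. There are at most $nJ$ promotions, which cause at most $pnJ=\widetilde O(M)$ refreshes.

Step~1 limits the number of toggles to $4K^3Q+1$. By Lemma~\ref{lem:interface}, they return at most $m^{o(1)}K^5Q$ edges. Each refresh uses $O(1)$ interface operations. Every iteration of \textsc{Repair} promotes, toggles, or ends the call, so every call terminates. The total time is $(M+Q)m^{o(1)}=m^{1+o(1)}\eps^{-2}$.
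\end{proof}

\section{Decremental Steiner Cuts}\label{sec:dec}

We prove Theorem~\ref{thm:dec} by combining the monitor with the terminal sampling of~\cite{LP20}.

\subsection{Algorithm}

Fix a terminal $r\in T$. The algorithm works in phases. At the start of a phase, use Theorem~\ref{thm:static} to compute a minimum Steiner cut $S_0$ and its value $\lambda_0$. Output $S=S_0$ and $\widetilde\lambda=\lambda_0$ throughout the phase. If $\lambda_0=0$, these answers remain correct forever. Otherwise set
\[
 \Lambda=\frac{\lambda_0}{1+\eps/3},\qquad
 \ell=\frac{\lambda_0}{(1+\eps/3)^2}.
\]

For each $i\in\{1,\ldots,\lceil\log_2n\rceil\}$, draw $R=\Theta(\log m)$ fresh independent sets $U\subseteq T$. Each contains $r$, and contains every other terminal independently with probability $2^{-i}$. For every sample with $|U|\ge2$, start a monitor with threshold $\ell$ and accuracy $\eps/3$. Pass each deletion to all monitors. If one raises an alarm, start a new phase before answering.

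\subsection{Correctness analysis}

We have $(1+\eps/3)^2\le1+\eps$, and deletions cannot increase $\cut_G(S_0)$. The outputs are therefore correct as long as $\lambda_G(T)\ge\ell$.

\begin{lemma}\label{lem:phase}
Conditioned on the history before a phase, the probability that the phase gives an answer while $\lambda_G(T)<\ell$ is at most $(5/6)^R$.
\end{lemma}

\begin{proof}
Fix the adversary's random choices. The output is constant during the phase and was determined before the samples were drawn. Consider the deletion sequence that the adversary would produce if this output never changed. It is independent of the samples, and the actual deletions of the phase form a prefix of it.

If $\lambda_G(T)$ never drops below $\ell$ along this sequence, there is nothing to prove. Otherwise let $G'$ be the first graph in which it does. Fix a Steiner cut $S'$ with $\cut_{G'}(S')<\ell$ and $r\notin S'$. Let $k=|S'\cap T|$, and choose $i$ with $2^{i-1}\le k<2^i$. A sample at rate $2^{-i}$ meets $S'$ in exactly one terminal with probability
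\[
 k2^{-i}(1-2^{-i})^{k-1}\ge\frac1{2e}>\frac16.
\]
Such a sample also contains $r$, so $|U|\ge2$ and $\iota_{G'}(U)<\ell$. Its monitor cannot accept $G'$. The phase therefore ends before it gives an answer for $G'$, unless all $R$ samples at this rate fail.
\end{proof}

\subsection{Time complexity}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
An alarm for a sample $U$ implies
\[
 \lambda_G(T)\le\iota_G(U)<\frac{\lambda_0}{1+\eps/3}.
\]
The connectivity is an integer in $[0,mW]$, so there are $O(\eps^{-1}\log m)$ phases on every execution. Each phase makes one static computation and runs $O(\log^2m)$ monitors. By Theorem~\ref{thm:monitor}, the total time is $m^{1+o(1)}\eps^{-3}$.

Apply Lemma~\ref{lem:phase} and take a union bound over the phases. A sufficiently large constant in $R$ makes the failure probability smaller than any fixed inverse polynomial in $m$.
\end{proof}

\section{Incremental Steiner Cuts}\label{sec:inc}

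Theorem~\ref{thm:inc} follows from two threshold procedures.

\begin{lemma}\label{lem:inc-det}
Let $G$ be incremental, let $\Lambda=m^{O(1)}$ be a positive integer, and let $1/(4m)\le\eta\le1/2$. A deterministic procedure processes insertions until it signals, in total time $m^{1+o(1)}\eta^{-3}$. Whenever it waits for another insertion, $\lambda_G(T)<\Lambda$. When it signals, $\lambda_G(T)\ge(1-\eta)\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:inc-rand}
For $G$ and $\Lambda$ as above, a Las Vegas procedure signals exactly when $\lambda_G(T)\ge\Lambda$ first holds. Its expected total time is $m^{1+o(1)}$ against an adaptive adversary.
\end{lemma}

\subsection{Algorithm}

We describe the procedure of Lemma~\ref{lem:inc-det}. Let $\rho=\lceil\log_2n\rceil$ and choose a prime $p\in[2\rho/\eta,\,4\rho/\eta]$. Start with $U=T$. While $|U|\ge2$, perform the following round.
\begin{enumerate}
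\item Form the sets $A_j\subseteq U$ of~\eqref{eq:sets}. For each $j$, take a copy of $G$ with $U\setminus A_j$ identified with a common sink $s$, and replace each edge by two opposite arcs of the same capacity. Add a source $s^+$ and, for every $a\in A_j$, a \emph{supply arc} $(s^+,a_j)$ of capacity $\Lambda$.
\item Use Theorem~\ref{thm:threshold} to wait until the maximum flow value is at least $(p-\rho)\Lambda|U|$, applying each insertion to all copies. This may already hold when the round begins.
\item Compute a maximum flow. Call a supply arc \emph{good} if it carries at least $(1-\eta)\Lambda$. Choose a copy $j$ with the most good arcs, and let $B\subseteq A_j$ be the terminals of those arcs. Set $U\leftarrow U\setminus B$.
\end{enumerate}
Signal when $|U|=1$.

\subsection{Analysis of the threshold procedures}

\begin{proof}[Proof of Lemma~\ref{lem:inc-det}]
If $\lambda_G(T)\ge\Lambda$, then $\iota_G(U)\ge\Lambda$. Lemma~\ref{lem:routing} gives a flow of value
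\[
 \sum_{a\in U}\sum_{j:\,a\in A_j}(\Lambda-\kappa_{a,j})\ge(p-\rho)\Lambda|U|.
\]
So the procedure waits only while $\lambda_G(T)<\Lambda$.

We claim that every set $S$ that separates $T$ and has $\cut_G(S)<(1-\eta)\Lambda$ also separates $U$. This holds initially, and insertions preserve it because cut values only grow. Consider step~3. By flow decomposition, each $a\in B$ can send at least $(1-\eta)\Lambda>0$ units in $G$ to $U\setminus A_j\subseteq U\setminus B$. In particular, $U\setminus B$ is nonempty. Suppose such a set $S$ does not separate $U\setminus B$. After complementing if needed, $S$ avoids $U\setminus B$. Since $S$ separates $U$, it contains some $a\in B$. The flow from $a$ then gives $\cut_G(S)\ge(1-\eta)\Lambda$, a contradiction. This proves the claim. No set separates a singleton, so a signal implies $\lambda_G(T)\ge(1-\eta)\Lambda$.

It remains to count the rounds. In step~3, the $p|U|$ supply arcs have total unused capacity at most $\rho\Lambda|U|$. At most $\rho|U|/\eta\le p|U|/2$ of them fail to be good. Averaging over the $p^2$ copies gives $|B|\ge|U|/(2p)$. There are thus $O(p\log n)$ rounds. Each takes $(p^2m)^{1+o(1)}$ time by Theorems~\ref{thm:static} and~\ref{thm:threshold}, for a total of $m^{1+o(1)}\eta^{-3}$.
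\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inc-rand}]
We use the standard random-pivot argument for finding a maximum; see, for example,~\cite{Cha99}. Fix $r\in T$. Use Theorem~\ref{thm:static} to compute
\[
 F=\{a\in T\setminus\{r\}:\lambda_G(\{r,a\})<\Lambda\}.
\]
If $F$ is empty, signal. Otherwise choose $a\in F$ uniformly at random, wait with Theorem~\ref{thm:threshold} until $\lambda_G(\{r,a\})\ge\Lambda$, and repeat. This signals exactly when $\lambda_G(T)$ first reaches $\Lambda$.

The output depends only on the graph, so we may fix the insertion sequence in advance. Order $F$ by the time at which connectivity to $r$ reaches $\Lambda$, breaking ties arbitrarily and putting last the terminals for which it never does. If the wait for $a$ ends, then $a$ and all its predecessors have left $F$. Each repetition therefore halves $|F|$, or is the last one, with probability at least $1/2$. The expected number of repetitions is $O(\log n)$, and each takes $m^{1+o(1)}$ time.
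\end{proof}

\subsection{Concluding Theorem~\ref{thm:inc}}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
Start each phase by computing $\lambda_0=\lambda_G(T)$. Put $\Lambda=\lfloor(1+\eps)\lambda_0\rfloor+1$ and output $\widetilde\lambda=\Lambda-1$. Run Lemma~\ref{lem:inc-det} with $\eta=\eps/4$, or run Lemma~\ref{lem:inc-rand}. Until the signal, integrality and monotonicity give
\[
 \lambda_G(T)\le\Lambda-1\le(1+\eps)\lambda_0\le(1+\eps)\lambda_G(T).
\]
At the signal, start a new phase before answering. At that point
\[
 \lambda_G(T)\ge(1-\eps/4)\Lambda>(1-\eps/4)(1+\eps)\lambda_0\ge(1+\eps/2)\lambda_0.
\]
The connectivity is an integer in $[0,mW]$, so there are $O(\eps^{-1}\log m)$ phases. Multiplying by the time per phase gives both bounds.
\end{proof}

\end{document}
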